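\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Rd}{\mathbb R^d}
\newcommand{\Zd}{\mathbb Z^d}
\newcommand{\EE}{\mathbb E}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Sampling up to the Nyquist gap]{Sampling up to the Nyquist Gap in Reproducing Kernel Subspaces of $L^p(\Rd)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study stable sampling in the range of an idempotent integral operator on $L^p(\Rd)$, $1\le p\le\infty$. Nashed and Sun proved that a relatively-separated set is a stable sampling set when its gap is small in terms of the modulus of continuity of the kernel. Under their hypotheses on the kernel, we show that every gap below the Nyquist gap suffices once each point may be moved within its own cell. More generally, for arbitrary prescribed cells, a dimension count of Hall type is necessary with constant $1$, and sufficient with any constant less than $1$, for a stable choice of one point per cell. The kernel needs an integrable envelope but no rate of decay. Examples show that the strict inequality cannot be dropped, and that the envelope cannot be replaced by uniformly small tails.
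\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

How densely must a signal be sampled if it is to be recovered stably? For band-limited signals the benchmark is the Nyquist rate \cite{landau}, and much of that theory has been carried over to shift-invariant spaces \cite{ag}. Nashed and Sun \cite{ns} treated a wider class of spaces, which also contains non-uniform splines.

\bigskip
We work in their setting. Let $Tf(x)=\int_{\Rd}K(x,y)f(y)\,dy$ satisfy $T^2=T$, and assume that
\begin{equation}\label{decay}
\big\|\sup_{z\in\Rd}|K(\cdot+z,z)|\big\|_{1}<\infty
\end{equation}
and
\begin{equation}\label{regular}
\lim_{\delta\to0}\big\|\sup_{z\in\Rd}\omega_\delta(K)(\cdot+z,z)\big\|_{1}=0.
\end{equation}
Here $\omega_\delta(K)(x,y)=\sup_{|x'|,|y'|\le\delta}|K(x+x',y+y')-K(x,y)|$, and $|\cdot|$ is the maximum norm on $\Rd$. The signal spaces are $V_p=T(L^p(\Rd))$, $1\le p\le\infty$.

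A set $\Gamma\subset\Rd$ is {\em relatively-separated} if unit cubes contain boundedly many of its points. It has {\em gap} $\delta$ if the cubes $\gamma+[-\delta/2,\delta/2]^d$, $\gamma\in\Gamma$, cover $\Rd$. We call a family of points $(x_\gamma)_{\gamma\in\Gamma}$ {\em stable} if there is a constant $C$ such that
\begin{equation}\label{stable}
C^{-1}\|f\|_p\le\|(f(x_\gamma))_{\gamma\in\Gamma}\|_{\ell^p}\le C\|f\|_p
\quad\text{for all } f\in V_p \text{ and } 1\le p\le\infty .
\end{equation}

The main theorem of \cite[Theorem 2.1]{ns} says that a relatively-separated set with gap $\delta$ is stable if
\begin{equation}\label{nsgap}
\big\|\sup_{z\in\Rd}\omega_{\delta/2}(K)(\cdot+z,z)\big\|_{1}<1 .
\end{equation}
This condition measures the smoothness of the kernel and not the number of degrees of freedom of a signal. Even for linear splines on the line, where every gap below $1$ works, the refinement in \cite[Remark 2.1]{ns} certifies only gaps below $2/3$. The number of degrees of freedom per unit volume is
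$$
\kappa(x)=\sup\{|f(x)|^2:\ f\in V_2,\ \|f\|_2\le1\},
$$
which equals $K(x,x)$ when $T$ is self-adjoint. Necessary density conditions \cite{landau,fghkr} therefore point to the {\em Nyquist gap} $\kappa^{-1/d}$ as the limit of what is possible.

\bigskip
In this paper, we reach that limit under \eqref{decay} and \eqref{regular} alone. It cannot be reached by every set, because a dense set may lie in the zero set of a signal. So we let each point $\gamma$ move within a prescribed cell $Q_\gamma$. Theorem \ref{main.tm} gives a criterion for a stable choice of one point per cell, which is necessary with constant $1$ and sufficient with every smaller constant. It follows that, in every space of the class, any gap with $\delta^d\sup\kappa<1$ suffices for moves of size $\delta/2$ (Corollary \ref{gap.cor}). For tensor product splines in any dimension, every gap below $1$ suffices with arbitrarily small moves (Corollary \ref{spline.cor}). For analytic kernels, so does every density above the critical one (Corollary \ref{analytic.cor}).

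\bigskip
In finite dimensions, and without stability bounds, the criterion is Rado's theorem on independent transversals \cite{rado}. A condition of this kind describes the almost interpolation sets of Sommer and Strauss for multivariate splines \cite{ss}. In infinite dimensions, the closest results known to us are the following. The selector theorems of Bownik \cite{bownik} give nearly tight $L^2$ bounds when each cell carries a sufficiently small fraction of a degree of freedom. Balan, Casazza and Landau \cite{bcl} and Bownik and van Velthoven \cite{bv} construct frames of density arbitrarily close to the critical one, but do not prescribe where the points lie.

The results of \cite{bv,fghkr} require, as localization of the kernel, only that its tails be uniformly small. Our criterion is false in that generality (Example \ref{tails.ex}). It depends on the integrable envelope in \eqref{decay}.

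\bigskip
The proof occupies Section \ref{selection.sec}. We attach weights to the cells so that, in a determinantal random choice of points, every cell has some capacity to spare. This is in the spirit of the scaling of stable polynomials by Gurvits \cite{gurvits}. A variant of the barrier argument of Marcus, Spielman and Srivastava \cite{mss} turns the spare capacity into a lower frame bound. The main difficulty is to keep the weights away from zero when the kernel has no rate of decay. We show that a very small weight would produce a random walk on $\Zd$ that spreads exponentially fast, although its steps have bounded mean cost. This is impossible, for reasons akin to the vanishing of the entropy of random walks on abelian groups \cite{kv}.

\bigskip
Throughout, $[x]\in\Zd$ is the integer part of $x\in\Rd$, $\chi_n$ is the indicator function of $n+[0,1)^d$, and $vv^*$ is the operator $u\mapsto\ip uv v$. Inequalities between operators are meant in the sense of quadratic forms.

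\section{Samplability of signals from prescribed cells}\label{samp.sec}

In this section, we state the criterion and its consequences, and reduce them to a proposition on random vectors.

By {\em cells} we mean compact convex sets $Q_\gamma\ni\gamma$, indexed by a relatively-separated set $\Gamma$, whose diameters are bounded above and whose volumes are bounded below. A {\em selector} is a family $(x_\gamma)_{\gamma\in\Gamma}$ with $x_\gamma\in Q_\gamma$. For $\theta>0$, the cells satisfy the {\em Hall condition} $(\mathrm H_\theta)$ if there is $\eta>0$ with the following property: for every finite $J\subset\Gamma$, every subspace $E\subset V_2$ such that
\begin{equation}\label{hall}
\sum_{\gamma\notin J}\int_{Q_\gamma}|f|^2\le\eta\|f\|_2^2\quad\text{for all } f\in E
\end{equation}
has $\dim E\le\theta\,\#J$. In words, the signals that are almost invisible outside $\#J$ cells have at most $\theta\,\#J$ degrees of freedom.

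\begin{thm}\label{main.tm}
Let $T$ be an idempotent integral operator whose kernel satisfies \eqref{decay} and \eqref{regular}, and let $Q_\gamma$, $\gamma\in\Gamma$, be cells.
\begin{itemize}
\item[(i)] If $(\mathrm H_\theta)$ holds for some $\theta<1$, then there is a stable selector.
\item[(ii)] If some selector satisfies \eqref{stable} for $p=2$, then $(\mathrm H_1)$ holds.
\end{itemize}
\end{thm}

The first consequence replaces \eqref{nsgap} by the Nyquist condition.

\begin{cor}\label{gap.cor}
Let $T$ be as in Theorem \ref{main.tm}. If the cells cover $\Rd$ and $\sup_\gamma\int_{Q_\gamma}\kappa<1$, then there is a stable selector. In particular, if $\Gamma$ is relatively-separated with gap $\delta$ and $\delta^d\sup\kappa<1$, then there is a stable family with $|x_\gamma-\gamma|\le\delta/2$ for all $\gamma\in\Gamma$.
\end{cor}

In the next two results the moves are arbitrarily small.

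\begin{cor}\label{spline.cor}
Let $V_p$ be generated by the integer shifts of a tensor product cardinal B-spline of degree at least $1$ on $\Rd$. Let $\Gamma$ be relatively-separated with gap $\delta<1$. Then for every $\rho>0$ there is a stable family with $|x_\gamma-\gamma|\le\rho$.
\end{cor}

\begin{cor}\label{analytic.cor}
Let $T$ be as in Theorem \ref{main.tm}. Assume that each $K(\cdot,y)$ extends holomorphically to a fixed tube $|\operatorname{Im}z|<b$, with $|K(z,y)|\le a([\operatorname{Re}z]-[y])$ for some $a\in\ell^1(\Zd)$. Let $\Gamma$ be relatively-separated. Suppose there are $R>0$ and $\theta_0<1$ such that every cube $G=Rn+[0,R)^d$, $n\in\Zd$, meets $\Gamma$ and satisfies $\int_G\kappa\le\theta_0\,\#(\Gamma\cap G)$. Then for every $\rho>0$ there is a stable family with $|x_\gamma-\gamma|\le\rho$.
\end{cor}

\begin{rem}
Unlike \cite[Theorem 2.1]{ns}, these results produce a selector and do not apply to every selector. This is unavoidable. Let $d\ge2$, and let $V_p$ be generated by the integer shifts of a Gaussian $\phi$. Corollary \ref{analytic.cor} applies to $\Gamma=(\ZZ+\frac12)\times\epsilon\ZZ^{d-1}$ for every $\epsilon<1$. Yet the nonzero bounded signal $\sum_n(-1)^{n_1}\phi(\cdot-n)$ vanishes on $\Gamma$.

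The thresholds are optimal. In Corollary \ref{spline.cor}, counting the B-splines supported in a large cube shows that no bounded perturbation of $\delta\Zd$ is stable when $\delta>1$. Example \ref{critical.ex} shows that the strict inequality is needed in Theorem \ref{main.tm}(i) and in Corollary \ref{gap.cor}. The criterion thus leaves the borderline $\theta=1$ undecided. The proof is not constructive, and we do not estimate the constant in \eqref{stable}.
\end{rem}

\bigskip
We turn to the proofs. Fix $\delta\le 1$ for which the norm in \eqref{regular} is finite. Averaging $|K(x,y)|\le(|K|+\omega_\delta(K))(x+s,y)$ over $s\in[0,\delta]^d$ gives
\begin{equation}\label{envelope}
|K(x,y)|\le a([x]-[y])\quad\text{for some } a\in\ell^1(\Zd).
\end{equation}

We call an operator $S$ on $L^2$ {\em dominated} if $\|\chi_mS\chi_n\|\le b(m-n)$ for some $b\in\ell^1(\Zd)$. A family of operators is {\em uniformly dominated} if one $b$ serves for all of them. Sums, products and adjoints of dominated operators are dominated, and $T$ is dominated.

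We use Wiener's lemma in the following form \cite{baskakov,kurbatov}. Let $H$ be a Hilbert space, and let $(S_{mn})$ be a matrix of operators on $H$ with $\sum_n\sup_m\|S_{m+n,m}\|<\infty$. If it is invertible on $\ell^2(\Zd;H)$, then its inverse has the same summability property. Applying this to a direct sum, we obtain:

\smallskip
\noindent(W) {\em If a uniformly dominated family of operators is bounded below by $cI$ with $c>0$, then the family of inverses is uniformly dominated.}

\smallskip
The following proposition is proved in Section \ref{selection.sec}.

\begin{prop}\label{core.prop}
Let $\Gamma$ be relatively-separated, and let $X_0\ge0$ be a dominated operator on $L^2$. Let $v_\gamma$, $\gamma\in\Gamma$, be independent random vectors in $L^2$, each with finitely many values, such that
\begin{equation}\label{molecule}
\|\chi_nv_\gamma\|_2\le a(n-[\gamma])
\end{equation}
for a fixed $a\in\ell^1(\Zd)$. Put
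$$
A_\gamma=\EE\,v_\gamma v_\gamma^*,\qquad S_J=X_0+\sum_{\gamma\notin J}A_\gamma .
$$
Assume that there are $0<\theta<1$ and $\eta>0$ such that, for every finite $J\subset\Gamma$,
\begin{equation}\label{ophall}
S_J\ge\eta(I-P_J)\quad\text{for an orthogonal projection $P_J$ of rank at most }\theta\,\#J .
\end{equation}
Then one can choose a value of each $v_\gamma$ so that $X_0+\sum_\gamma v_\gamma v_\gamma^*\ge cI$ for some $c>0$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{main.tm}]
(i) Put $k_x=\overline{K(x,\cdot)}$, so that $Tu(x)=\ip u{k_x}$, and put $X_0=(I-T)^*(I-T)$. Let $\eta$ be as in $(\mathrm H_\theta)$, and let $\eta_1=\min\{1/4,\ \eta/(4\sup_\gamma|Q_\gamma|)\}$.

The operator $A_\gamma^0=|Q_\gamma|^{-1}\int_{Q_\gamma}k_xk_x^*\,dx$ lies in the closed convex hull of $\{k_xk_x^*:x\in Q_\gamma\}$. Hence there are independent random points $x_\gamma\in Q_\gamma$, each with finitely many values, such that the vectors $v_\gamma=k_{x_\gamma}$ satisfy $\sum_\gamma\|A_\gamma-A^0_\gamma\|\le\eta_1/2$. By \eqref{envelope}, they satisfy \eqref{molecule} with a suitable $a$.

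Let $P_J$ be the spectral projection of $S_J$ for $[0,\eta_1/2]$. If $u$ is in its range and $f=Tu$, then
$$
\|u-f\|_2^2+\sum_{\gamma\notin J}|Q_\gamma|^{-1}\int_{Q_\gamma}|f|^2\le\eta_1\|u\|_2^2 .
$$
Thus $\|u\|_2\le2\|f\|_2$, and $f$ satisfies \eqref{hall}. So $T$ maps the range of $P_J$ injectively onto a space of dimension at most $\theta\,\#J$. This gives \eqref{ophall} with the constant $\eta_1/2$. By Proposition \ref{core.prop}, there is a selector for which
$$
S=X_0+\sum_\gamma k_{x_\gamma}k_{x_\gamma}^*\ge cI .
$$

The operator $S$ is dominated, and by (W) so is $S^{-1}$. Through their block matrices, these operators act as mutually inverse bounded operators on the space with norm $\|(\|\chi_nf\|_2)_n\|_{\ell^p}$, with bounds independent of $p$. For $f\in V_p$ we have $f=Tf$, so
$$
\sup|\chi_mf|\le\sum_na(m-n)\|\chi_nf\|_1 .
$$
Hence the norms $\|(\|\chi_nf\|_q)_n\|_{\ell^p}$, $1\le q\le\infty$, are uniformly equivalent on $V_p$, and the upper bound in \eqref{stable} holds. Since $X_0f=0$, we have
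$$
f=S^{-1}\sum_\gamma f(x_\gamma)k_{x_\gamma},
$$
and the lower bound follows from \eqref{molecule} and Young's inequality.

\smallskip
(ii) By \eqref{regular} and \eqref{envelope}, $\|k_x-k_{x'}\|_2^2\le2\|a\|_\infty\|k_x-k_{x'}\|_1$ tends to zero uniformly as $|x-x'|\to0$. Together with \eqref{envelope}, Young's inequality and dominated convergence, this gives
$$
\sum_\gamma\sup_{|x-x_\gamma|\le s}|f(x)-f(x_\gamma)|^2\le\epsilon(s)\|f\|_2^2\quad\text{for } f\in V_2,
$$
where $\epsilon(s)\to0$ as $s\to0$. By convexity, $Q_\gamma$ contains a set of volume at least $c_s>0$ within distance $s$ of $x_\gamma$. Averaging over that set, we get for $f$ satisfying \eqref{hall}
$$
\sum_{\gamma\notin J}|f(x_\gamma)|^2\le\big(2\eta/c_s+2\epsilon(s)\big)\|f\|_2^2 .
$$
Choose $s$ and then $\eta$ so that the bracket is less than $C^{-2}$. By \eqref{stable}, the map $f\mapsto(f(x_\gamma))_{\gamma\in J}$ is then injective on $E$. So $\dim E\le\#J$.
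\end{proof}

In the proofs of the corollaries, $J$ and $E$ are as in \eqref{hall}. If $f_1,\dots,f_N\in V_2$ are orthonormal, then $\sum_i|f_i|^2\le\kappa$. Consequently,
\begin{equation}\label{trace}
\int_{\Rd\setminus\Omega}|f|^2\le\epsilon\|f\|_2^2\ \text{ on } E
\quad\Longrightarrow\quad(1-\epsilon)\dim E\le\int_\Omega\kappa .
\end{equation}

\begin{proof}[Proof of Corollary \ref{gap.cor}]
Apply \eqref{trace} with $\Omega=\bigcup_{\gamma\in J}Q_\gamma$ and $\epsilon=\eta$. It gives $(\mathrm H_\theta)$ with $\theta=(1-\eta)^{-1}\sup_\gamma\int_{Q_\gamma}\kappa$, which is less than $1$ for small $\eta$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{spline.cor}]
The orthogonal projection onto $V_2$ satisfies \eqref{decay} and \eqref{regular}, since the dual generator decays exponentially. After a translation, the B-spline $\phi$ is centered, so it is positive on $(-1,1)^d$. Write $f=\sum_nc_n\phi(\cdot-n)$. We may assume $\rho<(1-\delta)/2$. Put
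$$
Q_\gamma=\gamma+[-\rho,\rho]^d,\qquad \Gamma_n=\{\gamma\in\Gamma:|\gamma-n|\le(1+\delta)/2\}.
$$

If $\gamma\in\Gamma_n$, then $Q_\gamma$ contains a cube of side $\rho$ on which $f$ is a polynomial and $\phi(\cdot-n)>0$. Local linear independence of B-splines gives $|c_n|^2\le C_\rho\int_{Q_\gamma}|f|^2$.

Let $N=\{n:\Gamma_n\subset J\}$. For $f\in E$ and small $\eta$, we get $\sum_{n\notin N}|c_n|^2\le\frac12\sum_n|c_n|^2$. Hence $\dim E\le\#N$. The cubes $\gamma+[-\delta/2,\delta/2]^d$, $\gamma\in J$, cover the unit cubes centered at the points of $N$. So $\#N\le\delta^d\,\#J$, and $(\mathrm H_{\delta^d})$ holds.
\end{proof}

\begin{proof}[Proof of Corollary \ref{analytic.cor}]
Assume $\rho\le1$ and put $Q_\gamma=\gamma+[-\rho,\rho]^d$. For a cube $G$ as in the statement, let $\widetilde G$ be the set of $z$ in the tube with $\operatorname{dist}(\operatorname{Re}z,G)<2$. For every $\epsilon>0$ there is $C_\epsilon$ such that
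$$
\int_G|f|^2\le C_\epsilon\int_{Q_\gamma}|f|^2+\epsilon\sup_{\widetilde G}|f|^2
$$
for all $\gamma\in G$ and all $f$ holomorphic on $\widetilde G$. Otherwise Montel's theorem would produce a nonzero holomorphic function vanishing on a real cube. The bound on $K$ gives $\sum_G\sup_{\widetilde G}|f|^2\le C\|f\|_2^2$ for $f\in V_2$.

Let $\Omega$ be the union of the cubes $G$ with $\Gamma\cap G\subset J$. Then $\int_\Omega\kappa\le\theta_0\,\#J$. Every other cube contains some $\gamma\notin J$, so $\int_{\Rd\setminus\Omega}|f|^2\le(C_\epsilon\eta+C\epsilon)\|f\|_2^2$ on $E$. Choose $\epsilon$ and then $\eta$ small, and apply \eqref{trace}.
\end{proof}

\section{Selection of localized vectors}\label{selection.sec}

In this section, we prove Proposition \ref{core.prop} with the help of three lemmas. We write $B$ for the largest number of points of $\Gamma$ with the same integer part.

The first lemma localizes \eqref{ophall}. It uses the familiar device of a slowly varying partition of unity, as in \cite{sjostrand}.

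\begin{lem}\label{local.lem}
Under the hypotheses of Proposition \ref{core.prop}, there are $\theta_1\in(0,1)$, $C_0>0$ and a nonnegative $w\in\ell^1(\Zd)$ with the following property. For every finite $J\subset\Gamma$ there is a subspace $E_J$ with $\dim E_J\le\theta_1\#J$, such that every value $v$ of every $v_\gamma$ can be written as $v=e+S_Jq$ with $e\in E_J$ and
\begin{equation}\label{qbound}
\ip{X_0q}q\le C_0,\qquad\ip{A_\lambda q}q\le w([\lambda]-[\gamma])^2\quad\text{for all }\lambda\in\Gamma .
\end{equation}
\end{lem}

\begin{proof}
By \eqref{molecule}, the operators $S_J$ are uniformly dominated, say by $b$. For $R>\rho>0$, let $g(x)$ equal $\sin(\pi x/2\rho)$ on $[0,\rho]$, $1$ on $[\rho,R]$, $\cos(\pi(x-R)/2\rho)$ on $[R,R+\rho]$, and $0$ elsewhere. For $z\in[0,R)^d$ and $j\in\Zd$ put
$$
\varphi_j(x)=\prod_{i=1}^dg([x]_i-z_i-Rj_i),\qquad
J_j=\{\gamma\in J:[\gamma]\in z+Rj+[-\rho,R+2\rho]^d\}.
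$$
Then $\sum_j\varphi_j^2=1$, and for $m,n\in\Zd$
$$
0\le1-\sum_j\varphi_j(m)\varphi_j(n)=\tfrac12\sum_j\big(\varphi_j(m)-\varphi_j(n)\big)^2\le\min\{1,C_d|m-n|^2/\rho^2\}.
$$
It follows that
$$
\Big\|S_J-\sum_j\varphi_jS_J\varphi_j\Big\|\le\sum_nb(n)\min\{1,C_d|n|^2/\rho^2\}.
$$
Next, $S_{J_j}-S_J=\sum_{\gamma\in J\setminus J_j}A_\gamma$. So \eqref{molecule} and Young's inequality give
$$
\sum_j\varphi_j(S_{J_j}-S_J)\varphi_j\le B\Big(\sum_{|n|>\rho}a(n)\Big)^2I .
$$
Fix $\rho$ so large that both bounds are at most $\eta/4$. This choice does not depend on $J$, $R$ or $z$. Applying \eqref{ophall} to each $J_j$, we obtain
$$
S_J+\Pi_J\ge\frac\eta2I,\qquad\text{where }\Pi_J=\eta\sum_j\varphi_jP_{J_j}\varphi_j .
$$

The average of $\sum_j\#J_j$ over $z$ is $(1+3\rho/R)^d\,\#J$. Fix $R$ so that $\theta_1=\theta(1+3\rho/R)^d<1$. For each $J$, choose $z$ so that the range $E_J$ of $\Pi_J$ has dimension at most $\theta_1\#J$.

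We have $\|\Pi_J\|\le\eta$, and $\chi_m\Pi_J\chi_n=0$ for $|m-n|>R+\rho$. So the operators $S_J+\Pi_J$ are uniformly dominated, and by (W) so are their inverses. Put $q=(S_J+\Pi_J)^{-1}v$ and $e=\Pi_Jq$. Then $\|\chi_nq\|_2\le a'(n-[\gamma])$ for a fixed $a'\in\ell^1(\Zd)$. Together with \eqref{molecule}, this gives \eqref{qbound}.
\end{proof}

The second lemma converts spare capacity into a lower bound. Let $X$ be a positive invertible operator on a Hilbert space. Let $u_k$ be finitely many independent random vectors, each with finitely many values. Put
\begin{equation}\label{load}
Y=\sum_ku_ku_k^*,\quad D=\det(I+X^{-1/2}YX^{-1/2}),\quad
\pi_k=\frac{\EE\big[D\,\ip{(X+Y)^{-1}u_k}{u_k}\big]}{\EE D}.
\end{equation}

\begin{lem}\label{barrier.lem}
If $0<c<1$ and $\pi_k\le1-c$ for all $k$, then for some outcome
$$
X+2Y\ge\frac{c^2}8\,\EE Y .
$$
\end{lem}

The proof uses real stable polynomials, that is, real polynomials without zeros when all variables have positive imaginary part. Setting a variable equal to a real number preserves this property, unless the result is identically zero. A real point $y$ is {\em above the roots} of $P$ if $P(y')>0$ whenever $y'\ge y$ coordinatewise. We quote three facts from \cite{mss}.
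\begin{itemize}
\item[(a)] If $A_k\ge0$, then $\det(\sum_kz_kA_k)$ is real stable or zero. Moreover, $\EE\det(M+suu^*)=(1+s\partial_z)\det(M+z\,\EE uu^*)|_{z=0}$ \cite[Proposition 3.6 and Lemma 4.2]{mss}.
\item[(b)] Above the roots of a real stable $P$, each $\partial_i\log P$ is nonincreasing and convex in each coordinate \cite[Lemma 5.7]{mss}.
\item[(c)] The characteristic polynomials of the outcomes of $Y$ form an interlacing family \cite[Theorem 4.5]{mss}. Hence, for every Hermitian $M$, some outcome of $M+Y$ has least eigenvalue at least the least root of $\EE\det(xI-M-Y)$.
\end{itemize}
For the last assertion, write $M+CI$ as a sum of deterministic terms $vv^*$, and apply \cite[Theorem 3.4]{mss} after the reflection $x\mapsto-x$.

\begin{proof}[Proof of Lemma \ref{barrier.lem}]
Replace $u_k$ by $X^{-1/2}u_k$ and restrict to the span of all values. We may thus assume that the space is finite-dimensional and $X=I$. Put $A_k=\EE u_ku_k^*$, $h=c^2/8$, and
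\begin{align*}
P(x,z,s)&=\EE\det\Big((1+x)I+\sum_kz_kA_k+\sum_ks_ku_ku_k^*\Big)\\
&=\prod_k(1+s_k\partial_{z_k})\det\Big((1+x)I+\sum_kz_kA_k\Big).
\end{align*}
This polynomial is real stable. Indeed, if $p$ is stable and all variables lie in the upper half-plane, then $\operatorname{Im}(\partial_zp/p)\le0<\operatorname{Im}(-1/s)$, so $p+s\partial_zp\neq0$.

The point with $x=0$ and all $(z_k,s_k)=(0,1)$ is above the roots of $P$, and there $\partial_{s_k}\log P=\pi_k$. We move the pairs $(z_k,s_k)$ from $(0,1)$ to $(-h,2)$ one at a time. We claim that the current point $y$ stays above the roots, and that $\partial_{s_k}\log P(y)\le1-c$ for every pair not yet moved.

Consider the move of the pair $j$. Write $P=Q+s_j\partial_{z_j}Q$, where $Q=P|_{s_j=0}$, and put $\Phi=\partial_{z_j}\log Q$. Let $y'\ge y$ have $s_j=1$. By (b),
$$
Q(y')=P(y')\big(1-\partial_{s_j}\log P(y')\big)\ge cP(y')>0,
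$$
and so $\Phi(y')\le1/c$. The zeros of $\zeta\mapsto Q(y'+\zeta e_{z_j})$ are therefore negative numbers $-r_l$ with $\sum_l1/r_l\le1/c$. In particular $r_l\ge c\ge2h$. Thus $y-he_{z_j}$ is above the roots of $Q$. Above that point we have $Q>0$ and $\partial_{z_j}Q\ge0$. So the moved point is above the roots of $P$.

Now fix all coordinates other than $z_j$ and $s_j$ as in $y$. For a pair $k\neq j$ not yet moved, regard $\Phi$ and $\Psi=\partial_{s_k}\log Q$ as functions of $z_j$. Then
$$
\partial_{s_k}\log P=\Psi+\frac{\Psi'}{1/s_j+\Phi}.
$$
Put $\beta=1/(1+\Phi(0))$, so that $\beta\ge c$, and put $\tilde\beta=1/(\frac12+\Phi(-h))$. We have
$$
\Phi(-h)-\Phi(0)=\sum_l\frac h{r_l(r_l-h)}\le\frac{2h}{c^2}=\frac14 .
$$
Hence $1/\tilde\beta\le1/\beta-1/4$, and $\tilde\beta-\beta\ge\beta\tilde\beta/4\ge h$. By (b), $\Psi$ is convex and $\Psi'(-h)\le\Psi'(0)\le0$. Therefore
$$
\Psi(-h)+\tilde\beta\Psi'(-h)\le\Psi(0)+(\tilde\beta-h)\Psi'(-h)\le\Psi(0)+\beta\Psi'(0).
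$$
So the move does not increase $\partial_{s_k}\log P$, and the claim follows.

After all moves, $\EE\det(xI+I-h\,\EE Y+2Y)>0$ for every $x\ge0$. By (c), some outcome of $I-h\,\EE Y+2Y$ is positive definite.
\end{proof}

The third lemma is what allows us to dispense with a rate of decay.

\begin{lem}\label{walk.lem}
Let $W\in\ell^1(\Zd)$ be nonnegative, and let $\alpha>1$ and $\tau_0>0$. There is $\tau>0$, depending only on $W$, $\alpha$, $\tau_0$ and $B$, with the following property. Let $F\subset\Gamma$ be finite, let $t_\gamma>0$ for $\gamma\in F$, and put
$$
N(\gamma)=\{\lambda\in F:\ t_\lambda\le W([\lambda]-[\gamma])\,t_\gamma\},\qquad N(U)=\bigcup_{\gamma\in U}N(\gamma).
$$
If $\#N(U)\ge\alpha\,\#U$ for every $U\subset\{\gamma\in F:t_\gamma<\tau_0\}$, then $t_\gamma\ge\tau$ for all $\gamma\in F$.
\end{lem}

\begin{proof}
Put $M=\max\{e,2\|W\|_1\}$, $b=\log M$ and $\nu=\frac12\log\alpha$. Give a step $m\in\Zd$ the {\em cost} $c(m)=\log(M/W(m))\in(0,\infty]$. Then $\sum_me^{-c(m)}\le\frac12$.

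For $r>0$, let $\Sigma(r,n)$ be the set of sums $m_1+\dots+m_n$ in which the steps of cost at least $r$ have total cost at most $\nu n$. Only finitely many steps cost less than $r$, so the sum of those steps takes at most $C_rn^d$ values. The number of finite sequences of total cost at most $\nu n$ is at most
$$
e^{\nu n}\sum_{l\ge0}\Big(\sum_me^{-c(m)}\Big)^l\le2\alpha^{n/2}.
$$
Hence there is $n(r)\ge1$ such that
\begin{equation}\label{few}
B\,\#\Sigma(r,n)\,\alpha^{-n}\le\tfrac14\quad\text{for } n=n(r).
\end{equation}
Define $r_1=1$, $n_i=n(r_i)$ and $r_{i+1}=r_i+4bn_i$. Fix an integer $i_0>2b/\nu$, and put $L=n_1\cdots n_{i_0}$ and $\tau=M^{-L}\tau_0$.

Suppose that $\min t_\gamma<\tau$. By the max-flow min-cut theorem, the hypothesis yields transition probabilities $p(\gamma,\lambda)$, defined for $t_\gamma<\tau_0$ and supported on $\lambda\in N(\gamma)$, with $\sum_\gamma p(\gamma,\lambda)\le1/\alpha$ for every $\lambda$. The column sums of the $n$-th power of $p$ are then at most $\alpha^{-n}$. So every $n$-step transition probability is at most $\alpha^{-n}$.

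Start the Markov chain at a point $\gamma_0$ where $t$ is least, and put $m_l=[\gamma_l]-[\gamma_{l-1}]$. By the definition of $N$,
$$
t_{\gamma_0}\le t_{\gamma_l}\le M^le^{-c(m_1)-\dots-c(m_l)}\,t_{\gamma_0}.
$$
The upper bound shows that the chain stays in $\{t<\tau_0\}$ for $L$ steps. Comparing the two bounds gives
\begin{equation}\label{budget}
c(m_1)+\dots+c(m_L)\le bL .
\end{equation}

Fix $i\le i_0$. Divide the $L$ steps into consecutive blocks of length $n_i$, and choose one block uniformly at random. By \eqref{few}, with probability at least $\frac34$ its total displacement lies outside $\Sigma(r_i,n_i)$. In that case its steps of cost at least $r_i$ have total cost more than $\nu n_i$. By \eqref{budget} and Markov's inequality, with probability at least $\frac34$ the block has total cost at most $4bn_i<r_{i+1}$.

Both events occur with probability at least $\frac12$. Hence, along the whole chain, the steps with cost in $[r_i,r_{i+1})$ have expected total cost at least $\nu L/2$. These intervals are disjoint, so \eqref{budget} gives $i_0\nu L/2\le bL$. This contradicts the choice of $i_0$.
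\end{proof}

\begin{proof}[Proof of Proposition \ref{core.prop}]
Take $\theta_1$, $C_0$ and $w$ from Lemma \ref{local.lem}. Put
$$
\theta_2=\frac{1+\theta_1}2,\qquad\epsilon=\frac{(1-\theta_2)^2}{16},\qquad\xi=\frac{C_0+B\|w\|_1/\epsilon}{\Lambda},
$$
where $\Lambda\ge1$ is so large that $\alpha=(\theta_2-\xi)/\theta_1>1$. Let $\tau<1$ be given by Lemma \ref{walk.lem} for this $\alpha$, for $W=\Lambda w$ and for $\tau_0=\Lambda^{-1}(1+\|w\|_\infty)^{-1}$. Put $\sigma=\epsilon\tau\eta/2$. Now fix a finite set $F\subset\Gamma$. None of the constants depends on $F$.

\smallskip
{\em Step 1: choice of weights.} For $t\in[0,1]^F$, set $t_\gamma=1$ for $\gamma\notin F$, and put
$$
X=\sigma I+X_0+\epsilon\sum_{\gamma\in\Gamma}t_\gamma A_\gamma,\qquad u_\gamma=\sqrt{t_\gamma}\,v_\gamma\quad(\gamma\in F).
$$
Define $Y$, $D$ and $\pi_\gamma(t)$ by \eqref{load}. The functions $\pi_\gamma$ are continuous, and $\pi_\gamma(t)=0$ when $t_\gamma=0$. Apply Brouwer's theorem to the map that sends $t$ to $(t_\gamma+\theta_2-\pi_\gamma(t))_{\gamma\in F}$, truncated to $[0,1]^F$. Its fixed point $t$ satisfies, for all $\gamma\in F$,
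\begin{equation}\label{fixed}
t_\gamma>0,\qquad\pi_\gamma\le\theta_2,\qquad\pi_\gamma=\theta_2\ \text{ if } t_\gamma<1 .
\end{equation}

\smallskip
{\em Step 2: the weights are at least $\tau$.} Let $U\subset\{\gamma\in F:t_\gamma<\tau_0\}$, and let $J=N(U)$ be as in Lemma \ref{walk.lem}. For $\gamma\in U$ and $\lambda\in\Gamma\setminus J$ we have
\begin{equation}\label{outside}
t_\lambda>\Lambda w([\lambda]-[\gamma])\,t_\gamma .
\end{equation}
For $\lambda\in F$ this is the definition of $J$. For $\lambda\notin F$ it holds because $t_\lambda=1$ and $t_\gamma<\tau_0$.

Fix an outcome and put $Z=X+Y$. For $\gamma\in U$, write $v_\gamma=e+S_Jq$ as in Lemma \ref{local.lem}. Since $Z\ge X_0+\epsilon\sum_\lambda t_\lambda A_\lambda$, the Cauchy--Schwarz inequality gives, for all $g\in L^2$,
$$
|\ip{S_Jq}g|^2\le\Big(\ip{X_0q}q+\sum_{\lambda\notin J}\frac{\ip{A_\lambda q}q}{\epsilon t_\lambda}\Big)\ip{Zg}g .
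$$
By \eqref{qbound} and \eqref{outside}, this implies $t_\gamma\|Z^{-1/2}S_Jq\|_2^2\le\xi$. So the vector $y_\gamma=Z^{-1/2}u_\gamma$ lies within distance $\sqrt\xi$ of the subspace $Z^{-1/2}E_J$. Let $P$ be the orthogonal projection onto this subspace. Since $\sum_{\gamma\in F}y_\gamma y_\gamma^*\le I$, we have $\sum_\gamma\|Py_\gamma\|_2^2\le\dim E_J$. Therefore
$$
\sum_{\gamma\in U}\ip{Z^{-1}u_\gamma}{u_\gamma}=\sum_{\gamma\in U}\|y_\gamma\|_2^2\le\theta_1\#J+\xi\,\#U .
$$
Multiply by $D/\EE D$ and take expectations. By \eqref{fixed}, we get $\theta_2\#U\le\theta_1\#J+\xi\,\#U$, that is, $\#N(U)\ge\alpha\,\#U$. Lemma \ref{walk.lem} now gives $t_\gamma\ge\tau$ for all $\gamma\in F$.

\smallskip
{\em Step 3: selection.} By \eqref{fixed}, Lemma \ref{barrier.lem} applies with $c=1-\theta_2$. It gives an outcome with $X+2Y\ge2\epsilon\sum_{\gamma\in F}t_\gamma A_\gamma$. Since $\tau\le t_\gamma\le1$, it follows that
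$$
\sigma I+X_0+\sum_{\gamma\notin F}A_\gamma+2\sum_{\gamma\in F}v_\gamma v_\gamma^*\ge\epsilon\tau\sum_{\gamma\in F}A_\gamma .
$$
Add $S_F$ on the left and $\epsilon\tau S_F$ on the right. By \eqref{ophall}, $S_\emptyset\ge\eta I$, so
$$
X_0+\sum_{\gamma\notin F}A_\gamma+\sum_{\gamma\in F}v_\gamma v_\gamma^*\ge\frac{\epsilon\tau\eta}4I .
$$

Finally let $F$ increase to $\Gamma$. Along a diagonal subsequence, the chosen value of each $v_\gamma$ is eventually constant. For $u\in L^2$, \eqref{molecule} bounds $|\ip u{v_\gamma}|^2$ by a summable sequence that does not depend on the outcome. So the inequality passes to the limit by dominated convergence.
\end{proof}

\appendix
\section{Examples}

In this appendix, we show that two hypotheses of Theorem \ref{main.tm}(i) are essential. In both examples $d=1$ and the cells are $[n,n+1]$, $n\in\ZZ$. We put
$$
g(x)=\sqrt2\sin(\pi x)\chi_0(x),\qquad\tilde g(x)=e^{4\pi ix}g(x).
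$$
The integer shifts of $g$ and $\tilde g$ together form an orthonormal system.

\begin{ex}[The constant $1$]\label{critical.ex}
Let $T$ be the orthogonal projection onto the closed span of the orthonormal shifts of $\phi=(g+\tilde g(\cdot+1))/\sqrt2$. Its kernel satisfies \eqref{decay} and \eqref{regular}, and $\int_n^{n+1}\kappa=1$. For $f=\sum_nc_n\phi(\cdot-n)$ we have
$$
f(x)=2^{-1/2}g(x-n)\big(c_n+e^{4\pi ix}c_{n+1}\big)\quad\text{on }[n,n+1].
$$
Thus $\int_n^{n+1}|f|^2\ge|c_n|^2/2$, and $(\mathrm H_1)$ holds with any $\eta<1/2$.

Given a selector, choose unimodular $c_n$ with $c_n+e^{4\pi ix_n}c_{n+1}=0$, and discard those with $|n|>N$. Then $\|f\|_2^2=2N+1$. On the other hand, $f$ has at most two nonzero samples, each of modulus at most $1$. So no selector is stable.
\end{ex}

\begin{ex}[The integrable envelope]\label{tails.ex}
For every $\theta>0$ we construct an orthogonal projection with a bounded Lipschitz kernel such that
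\begin{equation}\label{tails}
\lim_{r\to\infty}\sup_x\int_{|y-x|>r}|K(x,y)|\,dy=0
\end{equation}
and $(\mathrm H_\theta)$ holds, but no selector is stable.

Fix an integer $M\ge\max\{2,1/\theta\}$. For each $L\ge1$, take a complete $M$-ary tree of depth $L$. If we cut the edges from the vertices whose depth is divisible by $2^i$ to their parents, the trees fall into components with at most $M^{2^i}$ vertices. These partitions are nested in $i$. So we can list all vertices, indexed by $\ZZ$, in such a way that every component of every partition is a consecutive run.

In this order, give each vertex $u$ a block $I_u$ of $M$ consecutive integers, so that the blocks partition $\ZZ$. Label the children $u'$ of $u$ bijectively by the elements $n(u')$ of $I_u$. For a vertex $u$ of depth $l\ge1$, put $w_u=4\sqrt M\,2^{-\nu(l)}$, where $2^{\nu(l)}$ is the largest power of $2$ dividing $l$. Define
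$$
\phi_u=\sum_{n\in I_u}g(\cdot-n)+w_u\,\tilde g(\cdot-n(u)),
$$
omitting the last term when $u$ is a root. These functions are orthogonal, with $M\le\|\phi_u\|_2^2\le17M$. At most two of them are nonzero at any point. Let
$$
K(x,y)=\sum_u\frac{\phi_u(x)\overline{\phi_u(y)}}{\|\phi_u\|_2^2}.
$$
If $\nu(l)<i$, then $n(u)$ lies within distance $M^{2^i+1}$ of $I_u$. So $w_u\to0$ uniformly as this distance tends to infinity, which proves \eqref{tails}.

For $f=\sum_uc_u\phi_u$ and $n\in I_u$, we have $\int_n^{n+1}|f|^2\ge|c_u|^2$. Hence, for $\eta<1/(17M)$, a subspace $E$ as in \eqref{hall} satisfies
$$
\dim E\le\#\{u:I_u\subset J\}\le\#J/M .
$$
Thus $(\mathrm H_\theta)$ holds.

Now let a selector $(x_n)$ be given. On the tree of depth $L$, put $c_u=1$ at the root, and put $c_{u'}=-c_ue^{-4\pi ix_{n(u')}}/w_{u'}$ for each child $u'$ of $u$. Set all other coefficients equal to zero. Then $\|f\|_2^2\ge M$, and all samples of $f$ vanish except those in the blocks of the leaves. Since $\sum_{l\le L}\nu(l)\le L$,
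$$
\sum_n|f(x_n)|^2\le2M\cdot M^L(16M)^{-L}4^L=2M\,4^{-L}.
$$
Letting $L\to\infty$, we see that the selector is not stable.
\end{ex}

\end{document}
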